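\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\C}{\mathcal C}
\newcommand{\Cs}{\mathcal C^*}
\newcommand{\Oh}{\mathcal O}
\newcommand{\KK}[1]{K_{#1}\mathbin{\square}K_2}
\DeclareMathOperator{\ch}{ch}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\newcommand{\task}[3]{The following task can be carried out in the stated time.
\begin{description}\setlength{\itemsep}{0pt}
\item[Input:] #1
\item[Output:] #2
\item[Running time:] #3
\end{description}}

\begin{document}

\title{Coloring (theta, wheel)-free graphs in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Radovanovi\'c, Trotignon and Vu\v skovi\'c proved that a (theta, wheel)-free graph with clique number $\omega$ is $\max\{\omega,3\}$-colorable. They found an optimal coloring, a maximum weight clique and a maximum weight stable set in time $\Oh(n^5m)$, $\Oh(n^2m)$ and $\Oh(n^6m)$ respectively. We prove the same bound when, besides wheels, only the thetas with a path of length~2 are excluded. In this larger class we find an optimal coloring, a maximum weight clique and the decomposition by clique cutsets in linear time. The bound extends to list coloring unless the graph contains $\KK{\omega}$; lists of size $\omega+1$ always suffice and are sometimes needed. For (theta, wheel)-free graphs we find a maximum weight stable set in time $\Oh(n^2\log n)$.
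\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs, and a graph \emph{contains} its induced subgraphs. A \emph{hole} is an induced cycle on four or more vertices. A \emph{theta} consists of two nonadjacent vertices joined by three paths, any two of which induce a hole. It is \emph{short} if one of the paths has length~2. A \emph{wheel} consists of a hole and one more vertex with three or more neighbors in it. We write $n$ and $m$ for the numbers of vertices and edges of a graph, and $\omega$, $\chi$ and $\ch$ for its clique number, chromatic number and list chromatic number.

Let $\C$ be the class of graphs that contain no theta and no wheel. Its structure was determined in \cite{p1,p2}. From this structure Radovanovi\'c, Trotignon and Vu\v skovi\'c \cite{p3} deduced that $\chi\le\max\{\omega,3\}$ in $\C$. They also obtained algorithms for coloring in time $\Oh(n^5m)$, maximum weight clique in time $\Oh(n^2m)$ and maximum weight stable set in time $\Oh(n^6m)$. For cliques, the elimination ordering of wheel-free graphs due to Aboulker, Charbit, Trotignon and Vu\v skovi\'c \cite{actv} gives $\Oh(nm)$. We know of no better bounds for the three problems.

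\subsection*{Main results and outline}

Say that a vertex \emph{violates} a hole $H$ if it lies outside $H$ and has two nonadjacent neighbors in $H$. Let $\Cs$ be the class of graphs in which no vertex violates a hole. These are exactly the (short theta, wheel)-free graphs, so $\C\subseteq\Cs$. The class $\Cs$ also includes the propeller-free graphs of \cite{artv}, and in particular every graph obtained by subdividing all edges of some graph twice.

\begin{theorem}\label{main}
Let $G\in\Cs$ and $s=\max\{\omega(G),3\}$.
\begin{itemize}
\item[(i)] We have $\chi(G)\le s$. An optimal coloring and a maximum weight clique of $G$ can be found in time $\Oh(n+m)$.
\item[(ii)] We have $\ch(G)\le s$ unless $G$ contains $\KK{s}$, and $\ch(G)\le\omega(G)+1$ in all cases. The last bound is attained in $\C$ for every $\omega\ge2$.
\item[(iii)] If $G\in\C$, a maximum weight stable set of $G$ can be found in time $\Oh(n^2\log n)$.
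\end{itemize}
\end{theorem}

Here $\KK{s}$ consists of two cliques of size $s$ joined by a perfect matching. The running time in (i) is optimal. Some thetas have to be excluded in (i), since there are triangle-free wheel-free graphs of arbitrarily large chromatic number \cite{davies}. Some wheels have to be excluded too, as the complement of the 7-cycle shows. The stable set problem is NP-hard on $\Cs$ by \cite{poljak}, so (iii) needs the smaller class. As a function of $n$, the bound in (iii) is within a logarithmic factor of the largest input size. We do not determine the complexity of this problem as a function of $m$.

Section~\ref{s:prime} gives the basic properties of graphs in $\Cs$ with no clique cutset. In Section~\ref{s:neck} we show that such a graph, if its degrees are large, has an even hole whose vertices have degree at most $\omega$. This replaces the decomposition theorem of \cite{p2}, which we need only for stable sets.

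In Section~\ref{s:cliques} we list the maximal cliques in linear time. In Section~\ref{s:dec} we decompose by clique cutsets in linear time, where the general algorithm of Tarjan \cite{tarjan} takes $\Oh(nm)$.

Section~\ref{s:col} treats coloring and Section~\ref{s:stable} treats stable sets.

In Section~\ref{s:lower} we show that a linear-time stable set algorithm for $\C$ would find a minimum weight triangle of an arbitrary graph in quadratic time.

\subsection*{Terminology and notation}

We identify a set of vertices with the subgraph it induces. For such a set $X$, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=N(X)\cup X$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A \emph{clique cutset} is a possibly empty clique whose removal leaves a disconnected graph. A vertex is \emph{simplicial} if its neighborhood is a clique.

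A \emph{prism} consists of two disjoint triangles joined by three disjoint paths, with no other edges. A \emph{diamond} is $K_4$ minus an edge. In a diamond-free graph a vertex with two neighbors in a clique is adjacent to all its other vertices, so each edge lies in a unique maximal clique. A graph with no hole and no clique cutset is complete \cite{dirac}. In a graph with no hole and no diamond, every block is a clique.

All algorithms are deterministic, and they assume that the input belongs to the stated class. Graphs are given by adjacency lists, and arithmetic operations on weights take unit time.

\section{Graphs with no clique cutset}\label{s:prime}

A graph is \emph{prime} if it is not complete and has no clique cutset. An \emph{atom} of $G$ is a maximal set of vertices inducing a graph with no clique cutset.

\begin{theorem}[\cite{leimer,tarjan}]\label{atoms}
The atoms of a graph $G$ are the bags of a tree decomposition of $G$, and any two of them intersect in a clique.
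\end{theorem}

We use three standard consequences. For the third, root the tree at a bag containing $K$ and take a leaf.
\begin{itemize}
\item[(a)] Two vertices that lie in no common atom are separated by a clique.
\item[(b)] If $A$ is an atom and $D$ is a component of $G\sm A$, then $N(D)$ is a clique. Every other atom meets exactly one such $D$, and lies in $N[D]$.
\item[(c)] If $K\ne V(G)$ is a clique, there are an atom $A$ and a clique $K'\subsetneq A$ such that $A\sm K'$ is disjoint from $K$ and has no neighbor outside $A$.
\end{itemize}

In Lemmas~\ref{star}--\ref{square}, $G$ is a prime graph of $\Cs$. For graphs of $\C$, the first lemma is essentially in \cite{p1}, and holes through prescribed vertices are studied in \cite{p4}.

\begin{lemma}\label{star}
For every vertex $x$, the graph $G\sm N[x]$ is nonempty and connected, and every neighbor of $x$ has a neighbor in it. Hence $x$ is not simplicial, every chordless path $uxw$ extends to a hole, and $G$ is diamond-free.
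\end{lemma}

\begin{proof}
If $N[x]=V(G)$, then $G\sm x$ is prime, so it has a hole, which $x$ violates. So let $C$ be a component of $G\sm N[x]$. Suppose that $G\sm(N[C]\cup\{x\})$ has a component $D$. Then $N(D)$ is a cutset contained in $N(C)\cup\{x\}$, so it has two nonadjacent vertices $u,w\in N(C)$. Chordless paths from $u$ to $w$ through $C$ and through $D$ form a hole that $x$ violates. Hence $V(G)=N[C]\cup\{x\}$, which is the first assertion.

Now $N(x)$ is a cutset, so it is not a clique. A chordless path $uxw$ extends to a hole through $C$. A common neighbor of $u$, $x$ and $w$ would violate this hole, so there is no diamond.
\end{proof}

\begin{lemma}\label{twoholes}
Let $H$ be a hole, and let $x$ be a vertex, in $H$ or not, with exactly two neighbors $a,a'$ in $H$. Let $z\in N(x)\sm(N[a]\cup N[a'])$. Then there are two holes through the edge $xz$ that together contain all vertices of $H$.
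\end{lemma}

\begin{proof}
The set $P=H\sm N[x]$ is a path. By Lemma~\ref{star}, $G\sm(N[x]\sm\{z\})$ has a path $Z$ from $z$ to a vertex $z'$ with a neighbor in $P$. Take $Z$ shortest.

Suppose that $a$ or $a'$ has a neighbor in $Z$. Let $z''$ be the first such vertex of $Z$, adjacent to $a$ say. A chordless path from $z$ to $a'$ in $Z\cup P\cup\{a'\}$ passes through $z''$ and forms a hole with $x$. This hole is violated by $a$, which is adjacent to $x$ and $z''$.

So $Z$ is anticomplete to $\{a,a'\}$. The neighbors of $z'$ in $H$ form a vertex or an edge of $P$. We obtain the two holes by following $Z$, then $H$ in either direction up to $a$ or $a'$, and returning to $x$.
\end{proof}

\begin{lemma}\label{common}
Any two vertices of $G$ lie in a common hole.
\end{lemma}

\begin{proof}
Every vertex $r$ lies in a hole by Lemma~\ref{star}. As $G$ is connected, it suffices to show that if a hole $H$ contains $r$ and $t\in N(H)$, then some hole contains $r$ and $t$. If $t$ has a unique neighbor $c$ in $H$, apply Lemma~\ref{twoholes} with $x=c$ and $z=t$. Otherwise the neighbors of $t$ in $H$ form an edge $aa'$. Apply the lemma with $x=t$, and with $z$ a neighbor of $t$ outside the maximal clique containing $aa'$.
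\end{proof}

An edge $xy$ of $G$ is \emph{thin} if $N(x)\sm\{y\}$ and $N(y)\sm\{x\}$ are cliques of size at least~2. In this case $x$ and $y$ have no common neighbor, since $G$ has no diamond and no simplicial vertex. So $x$ lies in exactly two maximal cliques, $\{x,y\}$ and $N[x]\sm\{y\}$, and has degree at most $\omega(G)$. A \emph{rung} is an edge that forms by itself one of the three paths of an induced prism.

\begin{lemma}\label{rung}
Every rung of $G$ is thin.
\end{lemma}

\begin{proof}
Let $xy$ be a rung, let $H$ be the hole formed by the other two paths of the prism, and let $xaa'$ be one of its triangles. Suppose that $x$ has a neighbor $z\ne y$ outside the maximal clique containing this triangle. One of the holes given by Lemma~\ref{twoholes} contains a neighbor of $y$ in $H$. It also contains $x$ but not $y$, so $y$ violates it. Hence $N(x)\sm\{y\}$ is a clique, and by symmetry so is $N(y)\sm\{x\}$.
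\end{proof}

\begin{lemma}\label{square}
If $d_1d_2c_2c_1d_1$ is a hole and $d_1d_2$ lies in a triangle, then $d_1c_1$ and $d_2c_2$ are rungs.
\end{lemma}

\begin{proof}
Let $pd_1d_2$ be a triangle. Then $p$ is adjacent to neither $c_1$ nor $c_2$. Extend $pd_2c_2$ to a hole $H$. The neighbors of $d_1$ in $H$ are exactly $p$ and $d_2$, so $c_1\notin H$. If $c_2$ is the only neighbor of $c_1$ in $H$, then $d_2$ violates the hole $(H\sm d_2)\cup\{d_1,c_1\}$. So the neighbors of $c_1$ in $H$ form an edge, which is disjoint from $pd_2$. Thus $H\cup\{d_1,c_1\}$ is the required prism.
\end{proof}

The next lemma strengthens the existence of bisimplicial vertices proved in \cite{p3}. Its proof adapts the longest path argument of \cite{artv}.

\begin{lemma}\label{elim}
Every nonempty graph of $\Cs$ has a vertex whose neighborhood consists of two anticomplete cliques, one of which has size at most~1.
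\end{lemma}

\begin{proof}
Take $A$ and $K'$ as in (c) with $K=\emptyset$. If $A$ is a clique, every vertex of $A\sm K'$ is simplicial. Otherwise $A$ is prime, and by enlarging $K'$ we may assume $K'\ne\emptyset$. Let $v_1\dots v_k$ be a longest chordless path of $A$ with $v_1\in K'$ and $v_2\notin K'$. Then $v_k\notin K'$, so $N(v_k)\subseteq A$.

Let $Q$ be the maximal clique of $A$ containing $v_{k-1}v_k$. Every $z\in N(v_k)\sm Q$ is anticomplete to $Q\sm\{v_k\}$, and has a last neighbor $v_{f(z)}$ in $v_1\dots v_{k-2}$. If $z$ and $z'$ are two such vertices with $f(z)\le f(z')$, then $z'$ violates the hole $zv_{f(z)}\dots v_kz$. So $v_k$ is as required.
\end{proof}

\section{Necklaces}\label{s:neck}

A \emph{necklace} of a prime graph is a hole that has a perfect matching made of thin edges. We find one by choosing a hole that leaves a largest possible component, in the manner of Thomassen and Toft \cite{tt}. The following lemma supplies the competing holes.

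\begin{lemma}\label{lobe}
Let $G\in\Cs$ be prime. Let $C$ be a clique, $y$ a vertex anticomplete to $C$, and $D$ a component of $G\sm(C\cup\{y\})$. Suppose that:
\begin{itemize}
\item every vertex of $D$ has degree at least 3 in $G$;
\item every $c\in C$ is joined to $y$ by a chordless path $O_c$ whose interior avoids $N[D]$;
\item $y$ has a neighbor $x\in D$ such that $N(x)\sm\{y\}$ is not a clique.
\end{itemize}
Then either $D$ contains a hole, or there is a hole $d_1d_2c_2c_1d_1$ with $d_1,d_2\in D$ and $c_1,c_2\in C$ such that $d_1d_2$ lies in a triangle.
\end{lemma}

\begin{proof}
Suppose that neither outcome holds. Then every block of $D$ is a clique. Call a vertex of $D$ \emph{full} if it has at least two neighbors in $C$. As $G$ is diamond-free, full vertices are complete to $C$ and pairwise adjacent.

First suppose that $D$ is a clique. Then $x$ has nonadjacent neighbors $d_2\in D$ and $c_1\in C$. By Lemma~\ref{star}, $d_2$ has a neighbor $c_2\notin N[x]$, and necessarily $c_2\in C$. Since $d_2$ is not full, it has a third neighbor in $D\cup\{y\}$, and this vertex is adjacent to $x$. This is the second outcome with $d_1=x$.

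So $D$ has at least two leaf blocks. Call the vertices of a leaf block other than its cut vertex \emph{inner}. At most one leaf block has a full inner vertex.

\claim{1}{A leaf block $Q$ with no full inner vertex has an inner vertex $d$ that is adjacent to $y$ and is the only neighbor in $D$ of some $c\in C$.}

Let $p$ be the cut vertex of $Q$. Suppose first that no inner vertex is adjacent both to $y$ and to a vertex of $C$. Inner vertices are not simplicial. So each has exactly one neighbor outside $D$, and this neighbor has no other neighbor in $Q$. Degrees are at least 3, so there are two inner vertices $d_1,d_2$. As the second outcome fails, we may assume that $d_1$ is adjacent to $y$ and $d_2$ to some $c\in C$. Since $N(d_1)\sm\{y\}$ is a clique, $x\ne d_1$, and so $x\notin Q$. Let $p\dots t$ be a shortest path of $D\sm(Q\sm\{p\})$ from $p$ to a neighbor $t$ of $y$ or $c$. Note that $t\ne p$.
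\begin{itemize}
\item If $t$ is adjacent to both $y$ and $c$, then $t$ violates $yd_1d_2cO_cy$.
\item If $t$ is adjacent only to $y$, then $d_1$ violates $yt\dots pd_2cO_cy$.
\item If $t$ is adjacent only to $c$, then $d_2$ violates $yd_1p\dots tcO_cy$.
\end{itemize}

So some inner vertex $d$ is adjacent to $y$ and to a unique $c\in C$. The set $D\sm d$ is connected. Suppose that $y$ has no neighbor in it. The cutset $N(D\sm d)$ is not a clique, so it contains some $c'\in C\sm\{c\}$. A chordless path from $d$ to $c'$ through $D\sm d$ forms with $O_{c'}$ a hole, which $c$ violates. Hence $y$ has a neighbor in $D\sm d$. Then $c$ has none, for otherwise $O_c$ and a chordless path through $D\sm d$ form a hole that $d$ violates. This proves~(1).

\medskip
Apply (1) to one leaf block, obtaining $d$ and $c$. As $d$ is the only neighbor of $c$ in $D$, no vertex is full. So (1) applies to a second leaf block and gives $d'$ and $c'$. A chordless path of $D$ from $d$ to $d'$ forms a hole with $c$ and $c'$, and $y$ violates it.
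\end{proof}

\begin{theorem}\label{neck}
Let $G\in\Cs$ be prime, let $K$ be a clique and let $s\ge\max\{\omega(G),3\}$. Suppose that every vertex outside $K$ has degree at least $s$. Then either $G$ is $\KK{s}$, or $G\sm K$ contains a hole with a perfect matching made of rungs of $G$.
\end{theorem}

\begin{proof}
We may assume that $K$ is a maximal clique and that $G$ is not $\KK{s}$.

\claim{1}{$G\sm K$ contains a hole.}

Otherwise $G\sm K$ is a connected graph whose blocks are cliques. Let $Q$ be a leaf block, or the only block. A vertex of $Q$ that is not a cut vertex of $G\sm K$ has at most $|Q|-1$ neighbors outside $K$ and at most one in $K$. So $|Q|=s$, and each of these vertices has a neighbor in $K$. These neighbors are distinct, since there is no diamond and no clique of size $s+1$. By Lemmas~\ref{square} and~\ref{rung} the edges to them are thin, so each of them has only one neighbor outside $K$. Two leaf blocks would therefore require $2(s-1)>s$ vertices in $K$. So $G\sm K=Q$ and $G$ is $\KK{s}$. This proves~(1).

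\medskip
Let $G^+$ be obtained from $G$ by adding a vertex $v_0$ with neighborhood $K$. For a hole $H$ of $G\sm K$, let $W(H)$ be the component of $G^+\sm N[H]$ containing $v_0$. Choose $H$ so that $W=W(H)$ is as large as possible, and let $S$ be the neighborhood of $W$ in $G^+$.

\claim{2}{Let $J$ consist of one vertex of $H$, or of the ends of a thin edge of $H$. Let $x$ and $z$ be the two vertices of $H\sm J$ with a neighbor in $J$. If $x$ and $z$ are nonadjacent, and neither $N(x)\sm J$ nor $N(z)\sm J$ is a clique, then some hole of $G\sm J$ contains $x$ and $z$.}

Suppose not. By Lemma~\ref{common} and (a), some clique $C$ separates $x$ from $z$ in $G\sm J$. Take $C$ minimal, and let $D$ and $D'$ be the components of $G\sm(J\cup C)$ containing $x$ and $z$. Every vertex of $C$ has a neighbor in both. The clique $C$ contains a vertex of $H\sm(J\cup\{x,z\})$. Since no vertex violates $H$, it follows that $C$ is anticomplete to $J$. Let $M$ be a maximal clique containing $C$. As $M$ meets $H$, we have $M\subseteq N[H]$ and $M\ne K$.

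By symmetry we may assume $K\cap D=\emptyset$. Since $W$ is connected and avoids $J\cup C$, it is disjoint from $D$ and anticomplete to it. Let $y$ be the neighbor of $x$ in $J$. If $J=\{y,y'\}$, then $N(y')\sm\{y\}$ is a clique containing $z$, so $y'$ has no neighbor in $D$. Thus $D$ is a component of $G\sm(C\cup\{y\})$, and Lemma~\ref{lobe} applies, with paths $O_c$ running through $D'\cup J$.

Let $H'$ be the hole that the lemma provides. We claim that
\[H'\cap K=\emptyset\qquad\text{and}\qquad N[H']\subseteq D\cup\{y\}\cup M.\]
This is clear if $H'\subseteq D$. Otherwise $H'=d_1d_2c_2c_1d_1$, and $d_1c_1$ and $d_2c_2$ are thin by Lemmas~\ref{square} and~\ref{rung}. So the only maximal cliques containing $c_i$ are $\{c_i,d_i\}$ and $M$, and the claim follows.

Hence $W\subseteq W(H')$, and equality holds by the choice of $H$. So $S\subseteq N[H']$. As $S$ avoids $D\cup\{y\}$, it lies in the clique $M$. But $S$ separates $W$ from $H$, and $G$ has no clique cutset. Therefore $W=\{v_0\}$ and $K=S\subseteq M$, contrary to $M\ne K$. This proves~(2).

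\medskip
Orient $H$, and write $v^-$ and $v^+$ for the predecessor and the successor of $v$. Let $F$ be the set of $v\in H$ such that $N(v)\sm\{v^+\}$ is a clique, and let $B$ be the set of $v\in H$ such that $N(v)\sm\{v^-\}$ is a clique. A vertex $v\in F$ has a neighbor outside $H$, whose neighbors in $H$ must be exactly $v$ and $v^-$. Hence $v\notin B$ and $v^-\notin F$. Symmetrically, $v\in B$ implies $v^+\notin B$.

For $y\in H$, no hole of $G\sm y$ contains both $y^-$ and $y^+$. So (2) gives $y^-\in F$ or $y^+\in B$. Hence $|F|+|B|\ge|H|$. It follows that $F$ and $B$ partition $H$ and alternate along it. The edges $yy^+$ with $y\in F$ are thin, and they form a perfect matching of $H$.

It remains to see that these edges are rungs. If $|H|=4$, this is Lemma~\ref{square}. Otherwise (2) applies to $J=\{y,y^+\}$, since $x=y^-\notin F$ and $z=y^{++}\notin B$. Let $H^*$ be a hole of $G\sm J$ through $x$ and $z$. As $x\in B$, one of the neighbors of $x$ in $H^*$ is adjacent to $y$. So the neighbors of $y$ in $H^*$ form an edge, and likewise for $y^+$. These two edges are disjoint because $yy^+$ is thin. Thus $H^*\cup J$ is a prism.
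\end{proof}

A rung of an induced subgraph is a rung of the whole graph. This lets us locate all necklaces before deleting any vertex.

\begin{lemma}\label{static}
Let $G\in\Cs$ be prime, let $K$ be a clique, let $s\ge\max\{\omega(G),3\}$, and suppose that $G$ is not $\KK{s}$. Let $U\subseteq V(G)\sm K$ be nonempty. If every vertex of $U$ has at least $s$ neighbors in $U\cup K$, then $U$ contains a necklace of $G$.
\end{lemma}

\begin{proof}
Apply (c) to $G[U\cup K]$, obtaining $A$ and $K'$. Every vertex of $A\sm K'$ lies in $U$ and has at least $s$ neighbors in $A$. In particular $A$ is not a clique, so it is prime. If $A$ is $\KK{s}$, its matching edges are thin in $G$ by Lemma~\ref{rung}. Then its vertices have degree at most $s$ in $G$, so $A=G$, a contradiction. Hence Theorem~\ref{neck} gives a hole in $A\sm K'$, and by Lemma~\ref{rung} it is a necklace of $G$.
\end{proof}

\section{Maximal cliques}\label{s:cliques}

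Given an ordering of the vertices, let $N^-(v)$ be the set of neighbors of $v$ that precede $v$. The ordering is \emph{good} if every component of every $N^-(v)$ is a clique. In a wheel-free graph every LexBFS ordering is good \cite{actv}, and such an ordering can be found in linear time \cite{rtl}. The last vertex $u$ of a component of $N^-(v)$ is its \emph{leader}, and $uv$ is then a \emph{leading edge}.

\begin{lemma}\label{lead}
For a good ordering of $G\in\Cs$, the sum of $\min\{\deg u,\deg v\}$ over all leading edges $uv$ is at most $4m$.
\end{lemma}

\begin{proof}
Let $c(v)$ be the number of components of $N^-(v)$. Grouping the nonempty cliques $Q$ of $G$ by their last vertex gives
\[\sum_Q(-1)^{|Q|-1}=\sum_v\bigl(1-c(v)\bigr).\]
So the number $\sum_v c(v)$ of leading edges is the same for all good orderings. Lemma~\ref{elim} yields a good ordering with $c(v)\le2$ for all $v$, so this number is at most $2n$.

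A leading edge with both ends in a set $X$ is also a leading edge of $G[X]$. Hence there are at most $2|X|$ such edges. Now sum this bound over the sets $X_i=\{v:\deg v\ge i\}$ for $i\ge1$.
\end{proof}

A \emph{plate} is a class of the equivalence relation on $E(G)$ generated by ``lying in a common triangle''. Plates will be needed in the next section.

\begin{theorem}\label{cliques}
\task{A graph $G\in\Cs$ with nonnegative vertex weights.}{A list of cliques of total size $\Oh(n+m)$ that includes all maximal cliques, a maximum weight clique, and the plates of $G$.}{$\Oh(n+m)$.}
\end{theorem}

\begin{proof}
Compute a good ordering. We label each edge $xv$, where $x\in N^-(v)$, with the leader of the component of $x$ in $N^-(v)$. We scan the end of smaller degree, as in \cite{cn}, and postpone adjacency tests, as in \cite{rtl}.

Process the vertices $u$ from last to first. Mark the neighbors of $u$. For each message $(v,u')$ stored at $u$ such that $v$ is marked, give $uv$ the label $u'$. By induction, the edges $uv$ to later vertices $v$ that are still unlabeled are exactly the leading ones. For each of them, the component of $u$ in $N^-(v)$ is $\{u\}\cup(N^-(u)\cap N^-(v))$. Give $uv$ the label $u$. If $\deg v\le\deg u$, scan $N^-(v)$ and label the other edges to this component at once. Otherwise store the message $(v,u)$ at every vertex of $N^-(u)$. By Lemma~\ref{lead} the total time is linear.

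List the sets $\{v\}$, and the sets $\{v\}\cup Q$ where $Q$ is a component of $N^-(v)$. They include all maximal cliques, and hence a maximum weight clique.

For each edge $xv$ with label $u\ne x$, link the three edges of the triangle $xuv$. We claim that the plates are the connected components of these $\Oh(m)$ links. Consider a triangle $xx'v$, with vertices in this order, and let $u$ be the common label of $xv$ and $x'v$. If $u=x'$, its edges are linked directly. Otherwise $xv$, $x'v$ and $xu$ are linked to $uv$, and $xx'$ is connected to $xu$ by induction on the last vertex of the triangle.
\end{proof}

\section{Decomposition by clique cutsets}\label{s:dec}

We compute a cycle basis in which each cycle lies in an atom. The cycles may be too long to write down, so we store only unions of them, called bundles. The plates then tell us which bundles belong to the same atom.

\begin{lemma}\label{primeatoms}
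\task{A connected graph $G\in\Cs$.}{All prime atoms $A$ of $G$, each with the list of maximal cliques of $G[A]$.}{$\Oh(n+m)$.}
\end{lemma}

\begin{proof}
Take a breadth-first search tree with root $r$, layers $L_0,L_1,\dots$ and parent function $p$. The \emph{height} of an edge is the sum of the depths of its ends. A \emph{bundle} is a set of edges. A \emph{pair} consists of two distinct vertices of one layer, and is attached to a bundle. We initialize bundles and pairs from the non-tree edges $uv$ as follows.
\begin{itemize}
\item If $u\in L_j$, $v\in L_{j+1}$ and $up(v)$ is not an edge, create the bundle formed by the path $u\,v\,p(v)$, with the pair $\{u,p(v)\}$.
\item If $u,v\in L_{j+1}$ and neither $up(v)$ nor $vp(u)$ is an edge, create the bundle formed by the path $p(u)\,u\,v\,p(v)$, with the pair $\{p(u),p(v)\}$.
\end{itemize}
Every other non-tree edge lies in a triangle in which each remaining edge is a tree edge or has smaller height.

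Process the layers from the deepest one up. In $L_j$, treat each pair $\{a,b\}$ as follows. If $ab$ is an edge, add it to the bundle. Otherwise, if $p(a)$ or $p(b)$ is adjacent to both $a$ and $b$, add these two edges to the bundle. In the remaining case the pair is \emph{open}. The open pairs are the edges of a multigraph on $L_j$. For each component of it, merge the bundles of all its pairs and choose a spanning tree. For each pair $\{a,b\}$ of that tree, add $ap(a)$ and $bp(b)$ to the merged bundle, and attach to it the new pair $\{p(a),p(b)\}$.

Each layer $L_j$ creates at most $|L_j|$ new pairs, so there are at most $n+m$ pairs in all. The adjacency tests for a layer are answered in one batch, by grouping them according to an end in that layer and marking its neighbors. Merges are only recorded, and are resolved at the end by a graph search. So all this takes linear time.

\claim{1}{Every bundle lies, together with its pairs, in a unique atom, which is prime.}

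An initial bundle is a chordless path whose ends are in $L_j$, except that a path of length 3 may have adjacent ends. It extends to a hole, by that edge or through earlier layers. So it lies in a prime atom $A$, which is unique because the path has two nonadjacent vertices. By (b), a common neighbor of two nonadjacent vertices of $A$ is in $A$. It remains to consider open pairs.

Root the tree of Theorem~\ref{atoms} at an atom containing $r$. Let $K_A$ be the intersection of $A$ with its parent, or $\{r\}$ if $A$ is the root. The sets $A\sm K_A$ are pairwise disjoint. Let $\{a,b\}\subseteq A\cap L_j$ be open. If $a\in K_A$, then $b\notin K_A$, and the tree path from $r$ to $b$ meets $K_A$ in a neighbor of $a$. This neighbor can only be $p(b)$, a contradiction. So $a,b\in A\sm K_A$. Consequently, bundles that are merged lie in the same atom.

Finally suppose $p(a)\notin A$. Then $A$ has a child $A'$ such that $a\in K_{A'}$ and the tree path from $r$ to $p(a)$ meets $K_{A'}$ before $p(a)$. This gives $a$ a neighbor of depth at most $j-2$, which is impossible. This proves~(1).

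\claim{2}{Every cycle of a prime atom $A$ is a sum, modulo 2, of triangles of $A$ and cycles contained in bundles of $A$.}

By induction on $j$, the two vertices of any pair in $L_j$ are joined, in its final bundle, by a walk within $L_0\cup\dots\cup L_j$. For an open pair, concatenate the walks obtained along the chosen spanning tree. Hence every non-tree edge $e$ lies in a cycle $Z_e$ that is a triangle or is contained in a bundle, and whose other non-tree edges have smaller height. So the cycles $Z_e$ span the cycle space of $G$.

Assign $Z_e$ to the atom of its bundle or, if $e$ created no bundle, to any atom containing $Z_e$. Write a cycle of $A$ as a sum of cycles $Z_e$. For a component $D$ of $G\sm A$, consider the terms whose atom meets $D$. No other term meets $D$, so their sum has no edge meeting $D$. By (b) this sum lies in the clique $N(D)$, and so it is a sum of triangles of $A$. This proves~(2).

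\claim{3}{Let $x$ be a vertex of a prime atom $A$. If the maximal cliques of $A$ containing $x$ are split into two nonempty classes, then some bundle of $A$ has edges at $x$ in cliques of both classes.}

Count the edges at $x$ that lie in cliques of the first class. The count is even for each triangle of $A$, and odd for some hole of $A$ by Lemma~\ref{star}. By (2) it is odd for some cycle in a bundle of $A$. This proves~(3).

\medskip
No vertex of $A$ is simplicial in $A$. So by (3), for each maximal clique $Q$ of $A$ and each $x\in Q$, some bundle of $A$ has an edge of $Q$ at $x$.

We also need two remarks on plates. Let $D$ be a component of $G\sm A$. If a triangle meets $D$, any edge of it that avoids $D$ lies in the clique $N(D)$. First, then, a plate that has both an edge meeting $D$ and an edge avoiding $D$ has an edge in $N(D)$. Second, a chain of triangles that leaves $A$ does so through an edge of some $N(D)$, and can return only through an edge of the same clique. As $A$ is diamond-free, distinct maximal cliques of $A$ therefore lie in distinct plates.

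Let $\Gamma$ be the bipartite graph that joins a bundle to a plate when they share an edge.

\claim{4}{Two bundles lie in the same atom if and only if, for every plate $P$, they lie in the same component of $\Gamma\sm P$.}

Suppose that they lie in distinct atoms $A$ and $A'$, and let $D$ be the component of $G\sm A$ that meets $A'$. Divide all bundles into those whose atom meets $D$ and the others. By (b) and the first remark, a plate adjacent to bundles of both kinds has an edge in the clique $N(D)$. There is at most one such plate, so the condition fails.

Conversely, suppose that the bundles of $A$ can be colored red and blue, using both colors, so that no plate other than $P$ is adjacent to both colors. Let $Q_0$ be the maximal clique of $A$ that lies in $P$, or $\emptyset$ if there is none. Every other maximal clique of $A$ has edges from bundles of $A$ of exactly one color. Give it that color. Both colors occur, since each bundle has edges in two maximal cliques. As $A\sm Q_0$ is connected, some vertex outside $Q_0$ lies in cliques of both colors. This contradicts (3) and proves~(4).

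\medskip
The graph $\Gamma$ has linear size and is built using Theorem~\ref{cliques}. The classes described in (4) are found in linear time, by computing the blocks of $\Gamma$ and uniting blocks that share a bundle. For each class, group the ends of its edges by plate. By the observations after (3), the groups are exactly the maximal cliques of the corresponding atom, and every prime atom arises.
\end{proof}

\begin{theorem}\label{dec}
\task{A graph $G\in\Cs$.}{Sets $A_1,\dots,A_t$ of total size $\Oh(n+m)$ that include all atoms, each set being a clique or a prime atom, such that for $j\ge2$ the set $K_j=A_j\cap(A_1\cup\dots\cup A_{j-1})$ is a clique contained in some earlier set.}{$\Oh(n+m)$.}
\end{theorem}

\begin{proof}
Treat each component separately. Take the prime atoms together with the cliques listed in Theorem~\ref{cliques}. The maximal members of this family are the atoms, so by Theorem~\ref{atoms} it is an acyclic hypergraph. Given such a hypergraph, the search of Tarjan and Yannakakis \cite{ty} selects in linear time a sequence of members, including all maximal ones, in which each $K_j$ lies in an earlier member. Two distinct members of our family intersect in a clique.
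\end{proof}

We put $K_1=\emptyset$. Note that $A_j\sm K_j$ has no neighbor in $(A_1\cup\dots\cup A_{j-1})\sm K_j$.

\section{Vertex coloring}\label{s:col}

\begin{lemma}\label{extend}
Let $G\in\Cs$ be prime, let $K$ be a clique, let $s\ge\max\{\omega(G),3\}$, and suppose that $G$ is not $\KK{s}$. Give each vertex outside $K$ a list of $s$ colors. Then every coloring of $K$ extends to a coloring of $G$ from these lists.
\end{lemma}

\begin{proof}
Choose a maximal family of pairwise disjoint necklaces of $G$ that avoid $K$. Let $R$ be the set of vertices in neither $K$ nor these necklaces. By Lemma~\ref{static}, every nonempty $U\subseteq R$ has a vertex with fewer than $s$ neighbors in $U\cup K$. Remove such vertices from $R$ one at a time, and color $R$ greedily in the reverse order.

Then color the necklaces one after another. A vertex of a necklace has at most $s-2$ neighbors outside it, so at least two colors of its list remain. Even cycles can be colored from any lists of size~2 \cite{ert}.
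\end{proof}

\begin{theorem}\label{color}
\task{A graph $G\in\Cs$.}{An optimal coloring of $G$. It uses at most $\max\{\omega(G),3\}$ colors.}{$\Oh(n+m)$.}
\end{theorem}

\begin{proof}
Bipartite graphs are recognized and optimally colored in linear time. For any other graph, a coloring with $s=\max\{\omega(G),3\}$ colors is optimal. Compute $s$ by Theorem~\ref{cliques} and the sets $A_j$ by Theorem~\ref{dec}, and color $A_j\sm K_j$ for $j=1,\dots,t$. Let $E_j$ be the set of edges of $A_j$ with an end outside $K_j$. These sets partition $E(G)$, and the index of an edge is the larger of the indices at which its ends first appear.

If $A_j$ is a clique, color greedily. If $A_j$ is $\KK{s}$, color one of its two cliques $1,\dots,s$, and give the partner of the vertex colored $i$ the color $i+1$ modulo $s$. Then permute the colors to agree on $K_j$.

Otherwise follow the proof of Lemma~\ref{extend}. The thin edges of $A_j$ are read off its list of maximal cliques. Form a multigraph whose nodes are the maximal cliques of size at least~3. Each thin edge avoiding $K_j$ joins the two nodes that contain its ends. Necklaces avoiding $K_j$ correspond to cycles of this multigraph, including cycles of length~2, and disjoint necklaces correspond to edge-disjoint cycles. A maximal family of such cycles is found in linear time: grow a path, remove a cycle whenever one closes, and delete the last edge at a dead end.

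The remaining steps look only at edges of $E_j$. A vertex with $d$ neighbors in $A_j$ need only consider the first $d+2$ colors. So the total time is $\Oh(n+m)$.
\end{proof}

Theorems~\ref{cliques} and~\ref{color} prove Theorem~\ref{main}(i).

\subsection*{List coloring}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
If $G$ does not contain $\KK{s}$, color the sets $A_j\sm K_j$ in turn, greedily or by Lemma~\ref{extend}. In any case, by Lemma~\ref{elim} every nonempty induced subgraph has a vertex of degree at most $\omega(G)$. So $\ch(G)\le\omega(G)+1$.

For $k\ge2$, take a clique $K$ of size $k$ in which every list is $\{1,\dots,k\}$. For each coloring $\varphi$ of $K$ from these lists, add a new clique $Q_\varphi$ of size $k$, joined to $K$ by a perfect matching. Give the partner of $v\in K$ the list $\{\varphi(v),k+1,\dots,2k-1\}$. If $K$ is colored by $\varphi$, only $k-1$ colors remain for $Q_\varphi$. So $\ch>k=\omega$. Every atom is $\KK{k}$, which is in $\C$. Thetas and wheels have no clique cutset, so the whole graph is in $\C$.
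\end{proof}

\section{Stable set problem}\label{s:stable}

In this section weights may be negative. For a prime graph $G\in\C$, let $I(G)$ be the bipartite incidence graph between the vertices of $G$ (\emph{vertex nodes}) and its maximal cliques (\emph{clique nodes}). It is 2-connected, because $G$ has no clique cutset and no simplicial vertex. It has at most $4n$ edges. Indeed, deleting a vertex given by Lemma~\ref{elim} from a diamond-free graph lowers the total size of the maximal cliques with two or more vertices by at most~4.

\subsection*{Connectivity of the incidence graph}

A \emph{2-join} of $G$ is a partition $(X_1,X_2)$ of $V(G)$, with $|X_i|\ge3$ and disjoint nonempty sets $Y_i,Z_i\subseteq X_i$, that has the following properties. The set $Y_1$ is complete to $Y_2$, the set $Z_1$ is complete to $Z_2$, and no other edge joins $X_1$ to $X_2$. Each $X_i$ contains a path from $Y_i$ to $Z_i$, and $X_i$ is not a chordless path if $|Y_i|=|Z_i|=1$. The block $G_i$ is obtained by replacing $X_{3-i}$ with a path of length~2, one end of which is complete to $Y_i$ and the other to $Z_i$.

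We need the following part of the known structure theory, collected in \cite[Section~2]{p3}. The first outcome covers both basic classes of \cite{p2}.

\begin{theorem}[\cite{p1,p2}]\label{known}
Let $G\in\C$ be prime. Either the vertices that lie in three or more maximal cliques form a clique, or $G$ has a 2-join. Every 2-join of $G$ satisfies the following for $i=1,2$.
\begin{itemize}
\item $X_i$ is connected, every vertex of $Y_i$ has a non-neighbor in $Z_i$, and vice versa.
\item Either $Y_1\cup Y_2$ is a clique or one of $Y_1,Y_2$ is a single vertex, and likewise for $Z_1,Z_2$.
\item $G_i$ is a prime graph of $\C$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{three}
Let $G\in\C$ be prime. Two vertices of $G$ that are joined by three internally disjoint paths of $I(G)$ are adjacent in $G$.
\end{lemma}

\begin{proof}
Let $G$ be a smallest counterexample, with nonadjacent vertices $u$ and $v$. Both lie in at least three maximal cliques, so $G$ has a 2-join. The first item of Theorem~\ref{known} and the definition of a 2-join exclude $|X_i|=3$. So both blocks are smaller than $G$.

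Define a node $y$ of $I(G)$ as follows. If $Y_1\cup Y_2$ is a clique, it is maximal, and $y$ is its node. Otherwise $y$ is the single vertex that forms $Y_1$ or $Y_2$. Define $z$ likewise. If $y$ and $z$ are both vertices, they are nonadjacent. Every maximal clique other than $y$ and $z$ meets exactly one of the sets $X_i\sm\{y,z\}$. So $I(G)$ is the union of two subgraphs $I_1$ and $I_2$ that share only $y$ and $z$. Moreover $I(G_i)$ is obtained from $I_i$ by adding a path of length at least~4 from $y$ to $z$.

As $\{y,z\}$ does not separate $u$ from $v$, both lie in the same $I_i$. If $\{u,v\}\ne\{y,z\}$, at most one of the three paths leaves $I_i$. If $\{u,v\}=\{y,z\}$, we can choose $i$ so that this holds. Reroute that path along the added one. Then $G_i$ is a smaller counterexample.
\end{proof}

\subsection*{Matchings}

Let $\nu(R)$ be the maximum weight of a matching in an edge-weighted graph $R$. The next lemma rests on the known fact that, in a factor-critical graph, Edmonds' dual variables describe all optimal near-perfect matchings at once; see \cite{cgs}.

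\begin{lemma}\label{match}
Let $R$ be an edge-weighted graph with at most $N$ vertices and $N$ edges, built by inserting one vertex at a time with its edges. One can maintain a structure of size $\Oh(N)$, in time $\Oh(N\log N)$ per insertion, that holds $\nu(R)$ and all values $\nu(R\sm x)$. A matching attaining any one of them can be extracted in the same time.
\end{lemma}

\begin{proof}
Start with an extra isolated vertex, so that $\nu(R)$ is one of the values $\nu(R\sm x)$. Let $x_1,\dots,x_h$ be the current vertices. Form $R^+$ by adding vertices $s_0,\dots,s_h$ and triangles $s_{i-1}x_is_i$ with edges of weight~0. This chain of triangles is factor-critical, and hence so is $R^+$. Deleting some of the $x_i$ from the chain leaves a connected claw-free graph, which has a perfect matching if its order is even \cite{sumner}. So $\nu(R\sm x)$ is the maximum weight of a perfect matching of $R^+\sm x$.

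We maintain a state of Edmonds' algorithm for maximum weight perfect matching \cite{edmonds} on $R^+$. It consists of a matching, nested blossoms, and feasible dual values $y(v)$ and $z(B)\ge0$ for which the matching edges and the blossom edges are tight. One search takes time $\Oh(N\log N)$ \cite{gabow}, and it enlarges the matching if a larger one exists. If exactly one vertex is unmatched, the search ends with a set $U$ such that $|U|+1$ components of $R^+\sm U$ are blossoms or single vertices. As $R^+$ is factor-critical, $U=\emptyset$, so the whole graph is one blossom.

In that state, for each $x$, the blossom edges contain a perfect matching of $R^+\sm x$ with $\lfloor|B|/2\rfloor$ edges in every blossom $B$. Its weight is
\[\sum_{v\ne x}y(v)+\sum_B z(B)\lfloor|B|/2\rfloor,\]
which is maximum by weak duality.

An insertion adds two unmatched vertices to $R^+$. Give them dual values large enough for feasibility. One search enlarges the matching, and a second one restores the state above.
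\end{proof}

\subsection*{The algorithm}

\begin{lemma}\label{primestable}
\task{A weighted prime graph $G\in\C$ and a maximal clique $q$ of $G$.}{The maximum weight $\beta_0$ of a stable set avoiding $q$, and for each $v\in q$ the maximum weight $\beta_v$ of a stable set containing $v$.}{$\Oh(n^2\log n)$. A stable set attaining any one of these values is found in the same time.}
\end{lemma}

\begin{proof}
Let $I=I(G)$. A \emph{selection} in a subgraph of $I$ is a set of its edges that contains all or none of its edges at each vertex node, and at most one edge at each clique node. Place the weight of each vertex on one of its edges. Then selections in $I$ correspond to stable sets of the same weight.

By \cite{ht}, $I$ can be decomposed in linear time into a tree of \emph{split components} with $\Oh(n)$ edges in total. Each is a triangle, a triple edge or a 3-connected simple graph, and $I$ has a subdivision of it as a subgraph. Root the tree at a component containing $q$. Every other component has a parent edge, whose ends are its \emph{poles}. The only pole of the root is $q$. Thus $q$ is a pole wherever it occurs. Each non-parent edge $f$ stands for a subgraph $I_f$ that meets the rest of $I$ only in the ends of $f$. This subgraph is either a single edge of $I$, or the union of the subgraphs $I_g$ over the non-parent edges $g$ of a child.

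We prescribe a \emph{state} at each end of $f$.
\begin{itemize}
\item At a vertex node, 1 means that all its edges in $I_f$ are selected, and 0 that none is.
\item At a clique node other than $q$, 0 means that no edge is selected, and 1 imposes nothing.
\item At $q$ the state is either 0, as before, or an edge $e$ of $I_f$ at $q$, which must be selected.
\end{itemize}
The table $T_f$ gives, for each choice of states, the maximum weight of a selection in $I_f$. We write $-2W-1$ for infeasible entries, where $W$ is the sum of the absolute values of the weights. A combination of entries is then infeasible exactly when its total is less than $-W$. Each table has $\Oh(n)$ entries. The analogous table of the root, indexed by the state at $q$, is the required output.

We compute the tables from the leaves up. In a split component, selections in the subgraphs $I_f$ are combined by choosing states that agree at each vertex node and are nonzero at most once at each clique node, subject to the states of the poles. For a triangle or a triple edge this takes time $\Oh(n)$.

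Consider a 3-connected component with $N$ edges. Fix the states of its poles other than $q$, in one of at most four ways. By Lemma~\ref{three}, any two of its vertex nodes lie in a common clique. If neither is a pole, their edges to that clique both lie in the union of the subgraphs $I_f$. So at most one vertex node $u$ that is not a pole has state~1. We try every choice of $u$, including none. Each choice fixes the states at all vertex nodes.

Call a clique node of the component \emph{active} unless it is $q$ or a pole in state~0. For each $f$, let $t_f$ be the entry of $T_f$ with state~0 at its clique ends, and put $t=\sum_f t_f$. Build a graph $R$ on the active nodes as follows, using state~0 at inactive clique ends.
\begin{itemize}
\item If $f$ has exactly one active end $a$, add a vertex $r_f$ and an edge $ar_f$. Its weight is the entry with state~1 at $a$, minus $t_f$.
\item If $f=ab$ has two active ends, add a vertex $r_f$ and edges $ar_f$, $br_f$ and $ab$. Their weights are $T_f[1,0]-t_f$, $T_f[0,1]-t_f$ and $T_f[1,1]-t_f$.
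\end{itemize}
The triangle plays the role of the gem of \cite{p3,tv}. Matchings of $R$ correspond exactly to the allowed choices of states at active nodes. So the best value with state~0 at $q$ is $t+\nu(R)$.

Now let the state at $q$ be an edge $e$ of $I_f$, where $f=qa$. If $a$ is not an active node and has state $\sigma$, the best value is $t-t_f+T_f[e,\sigma]+\nu(R)$. If $a$ is active, it is
\[t-t_f+\max\bigl\{T_f[e,0]+\nu(R\sm r_f),\ T_f[e,1]+\nu(R\sm a)\bigr\}.\]

Build the structure of Lemma~\ref{match} for the choice ``none'', with $\Oh(N)$ insertions. Choosing $u$ changes in $R$ only the weights of the pendant edges $ar_f$ with $f=ua$. To make such a change in a copy of the structure, insert a new pendant vertex at $a$ with the new weight. Then block the old $r_f$ by inserting a pendant vertex at $r_f$ with a very heavy edge, whose weight is subtracted afterwards. All choices of $u$ together need $\Oh(N)$ copies and $\Oh(N)$ insertions. So the component is processed in time $\Oh(N^2\log N+Nn)$, and the total is $\Oh(n^2\log n)$.

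To find a stable set, descend from the root. In each component, repeat the computation for the states now prescribed at its poles, and extract an optimal matching.
\end{proof}

\begin{theorem}\label{stable}
\task{A weighted graph $G\in\C$.}{A maximum weight stable set of $G$.}{$\Oh(n^2\log n)$.}
\end{theorem}

\begin{proof}
We apply Tarjan's method \cite{tarjan} to the sets of Theorem~\ref{dec}. Write $\alpha$ for the maximum weight of a stable set under the current weights. For $j=t,\dots,1$, add $\alpha(A_j\sm N[v])-\alpha(A_j\sm K_j)$ to the weight of each $v\in K_j$, and delete $A_j\sm K_j$. A stable set has at most one vertex in $K_j$, so this lowers the optimum by exactly $\alpha(A_j\sm K_j)$. Then build a solution for $j=1,\dots,t$: add an optimal stable set of $A_j\sm N[v]$ if some $v\in K_j$ has been chosen, and of $A_j\sm K_j$ otherwise.

If $A_j$ is a clique, its step takes time $\Oh(|A_j|)$. If $A_j$ is prime, apply Lemma~\ref{primestable} with a maximal clique $q\supseteq K_j$ of $A_j$. Then $\alpha(A_j\sm N[v])$ is $\beta_v$ minus the weight of $v$. Also $\alpha(A_j\sm K_j)$ is the largest of $\beta_0$ and the $\beta_v$ with $v\in q\sm K_j$.

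Each vertex of $q$ has a neighbor in $A_j\sm q$, and these neighbors are distinct. Hence $|K_j|\le|A_j\sm K_j|$, and the prime atoms have total size at most $2n$. The running time is therefore $\Oh(n+m+n^2\log n)$.
\end{proof}

This proves Theorem~\ref{main}(iii).

\section{A note on the stable set bound}\label{s:lower}

Two reductions indicate why the third problem is harder than the other two.

\begin{theorem}\label{lower}
Each of the following problems reduces, in time $\Oh(N^2)$, to one maximum weight stable set problem in $\C$.
\begin{itemize}
\item[(i)] Maximum weight matching in a graph with $N$ edges. The instance has at most $3N$ vertices.
\item[(ii)] Minimum weight triangle in an edge-weighted graph with $N$ vertices. The instance has $\Oh(N^2)$ vertices and edges.
\end{itemize}
\end{theorem}

\begin{proof}
Consider a family of sets with nonnegative weights. Suppose that all have size~2, except for some triples $\{k,g_i,h_i\}$. Suppose also that $k$ lies only in the triples, and that each $g_i$ and $h_i$ lies in just one other set, of size~2. As in \cite{poljak}, replace each set $\{a,b\}$ by three sets $\{a,x\},\{x,x'\},\{x',b\}$ of the same weight, where $x$ and $x'$ are new. Let $G$ be the intersection graph of the resulting family. An optimal stable set may be assumed to take, from each such chain, either both ends or the middle. So it yields a maximum weight packing of the original family.

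Only triples can have three pairwise nonadjacent neighbors, and the triples form a clique. So $G$ has no theta. For every vertex of degree at least~3, its neighbors of degree at least~3 form a clique. So $G$ has no wheel. Taking no triples gives (i).

For (ii), take four copies of the vertex set. For each edge, put the two corresponding arcs from each copy to the next, with the weight of the edge as their length. Let $s_i$ and $t_i$ be the first and last copies of vertex $i$. Triangles through $i$ correspond to directed paths from $s_i$ to $t_i$. Using binary trees with arcs of length~0, turn this into an acyclic digraph of bounded degree with $\Oh(N^2)$ nodes, in which the $s_i$ are still sources and the $t_i$ sinks.

Take an element $k$, and two elements $p^-,p^+$ for each node $p$. The sets are $\{p^-,p^+\}$ for each node $p$, $\{p^+,r^-\}$ for each arc $pr$, and $\{k,s_i^-,t_i^+\}$ for each $i$. A packing that covers all elements uses exactly one triple, say the $i$th, and its arcs form a path from $s_i$ to $t_i$. Every such path arises in this way. Give each set $S$ the weight $L|S|$, minus its length if it is an arc, where $L$ exceeds twice the sum of the absolute values of all lengths. If there is a triangle, a maximum weight packing covers all elements and gives a triangle of minimum weight.
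\end{proof}

By (i), Theorem~\ref{stable} includes weighted matching in sparse graphs, for which it gives the same bound $\Oh(N^2\log N)$ as Gabow's algorithm \cite{gabow}. By (ii), an $\Oh((n+m)^c)$-time stable set algorithm for $\C$, with $c\ge1$, would find a minimum weight triangle in time $\Oh(N^{2c})$. An exponent below~3 for that problem, namely $2.9995$ for polynomially bounded integer weights, was first obtained very recently by Alman and Vassilevska Williams \cite{avw}. A linear-time algorithm for stable sets in $\C$ would give exponent~2.

\end{document}
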